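# Long-Distance Asymptotics for the Maxwell–Bloch Equations of a Laser Amplifier with an Arbitrary Line Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the initial-boundary value problem (IBVP) for the Maxwell–Bloch equations that describes a light pulse entering a completely inverted two-level medium. In 1982 Manakov predicted that after a long distance the pulse takes a universal form, expressed through a Painlevé III transcendent and determined by the leading edge of the input. We prove this prediction in the energy norm for regularly varying leading edges with a limiting phase, and for every spectral line with a finite logarithmic moment. For an arbitrary line and leading edges with values in a sector, we give a necessary and sufficient condition for the predicted distribution of energy in time. We also prove that every nonzero locally bounded input extracts asymptotically all the energy stored in the medium. Nothing is assumed about eigenvalues or spectral singularities. The proofs use a causal matrix Riemann–Hilbert (RH) problem whose contour is moved to a semicircle, where the associated Hankel operator can be compared with a positive operator.

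## 1 Introduction

The subject of this paper is the Maxwell–Bloch (MB) system

$$
\mathcal E_x=\langle\rho\rangle,\qquad \rho_t+2i\lambda\rho=\mathcal N\mathcal E,\qquad \mathcal N_t=-\operatorname{Re}(\overline{\mathcal E}\rho),\qquad \langle\rho\rangle:=\int_{\mathbb R}\rho(t,x,\lambda)\,n(d\lambda), \tag{1.1}
$$

in the quadrant $t,x\ge0$. Here $x$ is the distance travelled in the medium, $t$ is the retarded time, and $\mathcal E(t,x)$ is the field envelope. Atoms with detuning $\lambda$ have polarization $\rho$ and inversion $\mathcal N$. The line shape $n$ is an arbitrary Borel probability measure, so the sharp line $n=\delta_0$ and the Doppler and Lorentz lines are included. The amplifier corresponds to the conditions

$$
\rho(0,x,\lambda)=0,\qquad \mathcal N(0,x,\lambda)=1,\qquad \mathcal E(t,0)=\mathcal E_{\rm in}(t). \tag{1.2}
$$

*Throughout, $\mathcal E_{\rm in}$ is measurable and locally bounded, and there is no interval $(0,t)$ on which it vanishes almost everywhere.* For a nonzero input the last condition only fixes the origin of time.

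We have $\mathcal N^2+|\rho|^2=1$, and two fields produce vectors $(\rho,\mathcal N)$ that differ by at most $\int_0^t|\mathcal E_1-\mathcal E_2|$. Picard iteration therefore gives a unique solution of (1.1), (1.2). The difference $\mathcal E-\mathcal E_{\rm in}$ is continuous, and up to time $t$ it depends only on the input up to time $t$. The energy of the pulse satisfies

$$
Q(t,x):=\int_0^t|\mathcal E(\tau,x)|^2d\tau=Q(t,0)+2\int_0^x\big(1-\langle\mathcal N\rangle(t,x')\big)dx'\le Q(t,0)+4x. \tag{1.3}
$$

Thus $4x$ is the energy stored in an amplifier of length $x$.

The inverse scattering method for (1.1) goes back to Ablowitz, Kaup and Newell [2]. Its version for inverted media is due to Zakharov [21] and to Gabitov, Zakharov and Mikhailov [10]. For a sharp line, Lamb [16] described a self-similar "$\pi$-pulse" by means of the solution $u(\xi;u_0)$ of

$$
u''+\xi^{-1}u'=\sin u,\qquad u(0)=u_0,\quad u'(0)=0, \tag{1.4}
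$$

which is a form of the Painlevé III equation. The same pulse underlies backward Raman amplification in plasma [18]. Manakov [19] argued that a long amplifier produces this pulse with a slowly changing parameter $u_0$; see also Manakov and Novokshenov [20]. To state his formula, put

$$
\xi=2\sqrt{xt},\qquad R=\tfrac12\sqrt{x/t},\qquad L(\nu)=\int_0^1|\mathcal E_{\rm in}(t)|e^{-2\nu t}dt,\qquad \Lambda(\nu)=-\ln L(\nu). \tag{1.5}
$$

The function $\Lambda$ is increasing and concave, $L(\nu)\le C/\nu$, and $\Lambda(\nu)=o(\nu)$ as $\nu\to\infty$. For a positive leading edge, the predicted field as $x\to\infty$ is

$$
\mathcal E_M(t,x)=\sqrt{x/t}\;u'\big(\xi;L(R)\big), \tag{1.6}
$$

where the prime is the derivative in $\xi$ at fixed $u_0$. Averaging over the oscillations of $u$ leads to the energy law

$$
Q(t,x)=4x\big[1-\kappa^2\big(\xi/\Lambda(R)\big)\big]+o(x). \tag{1.7}
$$

Here $\kappa(\sigma)=1$ for $\sigma\le1$, and for $\sigma>1$ the number $\kappa(\sigma)\in(0,1)$ is defined by

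$$
\sigma\mathcal A(\kappa)=1,\qquad \mathcal A(k)=\int_0^{\arcsin k}\sqrt{k^2-\sin^2\varphi}\,d\varphi. \tag{1.8}
$$

The rigorous asymptotic results known to us concern the sharp line. Li and Miller [17] treated the opposite limit $t\to\infty$, $x=o(t)$, in the absence of solitons. The closest work is that of Kotlyarov and Minakov [15], who described the first spikes of the amplified pulse next to the light cone, as well as its far tail. These two regions carry a vanishing fraction of the energy. For a broadened line, well-posedness is studied in [3], and rigorous long-distance analysis is named as an open question in [1], in the setting of a nonzero background. We know of no earlier proof of (1.6) or (1.7) in the region that carries the energy, even for $n=\delta_0$.

We prove three results.

- For every input and every line shape, $Q(t,x)\sim4x$ for each $t>0$ (Theorem 4.1).
- For every line shape and every leading edge with values in a sector of opening less than $\pi$, the law (1.7) holds if and only if $\Lambda$ is slowly varying (Theorem 4.2).
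- For regularly varying leading edges with a limiting phase, such as $\mathcal E_{\rm in}\sim ct^{m-1}$, and lines with a logarithmic moment, (1.6) holds up to that phase, with vanishing relative error in $L^2$ (Theorem 4.3).

The starting point is the construction that Filipkovska [7] used for a periodically pumped attenuator, which builds on Fokas [9] and Kotlyarov [14]. Two solutions of both Lax equations, normalized on the two sides of the quadrant, are joined into an RH problem. The line shape enters this problem only through a Cauchy transform in the phase. In [7] the jump is moved from the real axis to infinity to prove causality. We move it to the semicircle $|z|=R$, where the exponential factor is almost positive. Since this semicircle is a hyperbolic geodesic, a positive weight on it gives a positive operator. The resulting estimates replace the usual $g$-function and local parametrices.

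Several other ingredients are known. Contours passing above the spectrum occur in [19, 22], determinant formulas for the potential in [6], and the isomonodromic equation for (1.4) in [8]. Correcting the phase of a weight by a multiplier of small degree is in the spirit of [12].

We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices, $e_1,e_2$ for the standard basis, and $M[j]$ for the $j$-th column of $M$. We put $f^\sharp(z)=\overline{f(\bar z)}$, and a star denotes the adjoint of an operator. The system (1.1) gives the compatibility condition $U_x-V_t+[U,V]=0$ of the Ablowitz–Kaup–Newell–Segur (AKNS) system with the matrices

$$
U=-iz\sigma_3-\frac12\begin{pmatrix}0&\mathcal E\\-\overline{\mathcal E}&0\end{pmatrix},\qquad V=\frac i4\int\frac{F(t,x,\lambda)}{z-\lambda}\,n(d\lambda),\qquad F=\begin{pmatrix}\mathcal N&\rho\\ \bar\rho&-\mathcal N\end{pmatrix}. \tag{1.9}
$$

Define $\Psi$ and $W$ by $\Psi_t=U\Psi$, $\Psi|_{t=0}=I$, and $W_x=VW$, $W|_{x=0}=I$. By compatibility, $\Psi_x-V\Psi$ solves the $t$-equation, so it equals $-\Psi V|_{t=0}$. Hence

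$$
W(t,x,z)\Psi(t,0,z)=\Psi(t,x,z)W(0,x,z),\qquad z\notin\operatorname{supp}n. \tag{1.10}
$$

No moments of $n$ are needed here, because $F_t/(z-\lambda)$ is bounded in $\lambda$.

*The sections are arranged as follows.* Section 2 constructs the basic solutions of the AKNS system. Section 3 formulates the RH problem and studies it on a circular arc. Section 4 contains the main theorems. Equation (1.4) is analysed in Appendix A.

## 2 Basic solutions of the AKNS system

### 2.1 The self-similar solution

Let $0<u_0<\pi/2$ and $u=u(\xi;u_0)$. Put

$$
\varepsilon=\tan\frac{u_0}2,\qquad \ell=-\ln\varepsilon,\qquad k^2(\xi)=\cos^2\frac u2+\frac{u'^2}4,\qquad w_0(z)=\varepsilon e^{-\frac{i\xi}2(z-1/z)}, \tag{2.1}
$$

with $k\ge0$. Then $(k^2)'=-u'^2/(2\xi)$, and $w_0(e^{i\varphi})=\varepsilon e^{\xi\sin\varphi}>0$. The matrix

$$
\mathcal L(z)=z\sigma_3+u'\sigma_2+z^{-1}(\sigma_3\cos u+\sigma_1\sin u)
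$$

satisfies $\mathcal L^2=\big((z-1/z)^2+4k^2\big)I$.

**Lemma 2.1.** *For each $\xi>0$ there are matrices of determinant one, $N^{\rm in}$ entire and $N^{\rm out}$ analytic for $0<|z|\le\infty$, with the following properties:*

*(a) $N^{\rm out}=(1+\varepsilon^2)^{-1/2}N^{\rm in}\begin{pmatrix}1&w_0\\-w_0^\sharp&1\end{pmatrix}$;*

*(b) $N^{\rm out}(\infty)=I$, and the first row of $N^{\rm out}$ is $(1,0)+\frac i{2z}\big(-\xi(1-k^2),\,u'\big)+O(z^{-2})$;*

*(c) the matrix $P^{\rm out}=N^{\rm out}\sigma_3(N^{\rm out})^{-1}$ satisfies $z\,\partial_zP^{\rm out}=-\frac{i\xi}4[\mathcal L,P^{\rm out}]$.*

*Proof.* Regard $u$ as a smooth function of $xt$. Then $\mathcal E=u_t$, $\rho=\sin u$, $\mathcal N=\cos u$ solve (1.1) with $n=\delta_0$ and $\lambda=0$. For this solution $\mathcal E(t,0)=0$ and $F|_{t=0}=O\sigma_3O^{-1}$, where $O=(1+\varepsilon^2)^{-1/2}\left(\begin{smallmatrix}1&-\varepsilon\\ \varepsilon&1\end{smallmatrix}\right)$. Identity (1.10) becomes

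$$
Y:=We^{-izt\sigma_3}=\Psi Oe^{\frac{ix}{4z}\sigma_3}O^{-1}.
$$

Take $N^{\rm in}=\Psi Oe^{izt\sigma_3}$ and $N^{\rm out}=We^{-\frac{ix}{4z}\sigma_3}$ at $t=\xi/4$, $x=\xi$. This gives (a).

Next, $N^{\rm out}=I+\frac i{4z}\int_0^x(F-\sigma_3)dx'+O(z^{-2})$. Statement (b) follows from $\int_0^x\sin u\,dx'=u_t$ and $\int_0^x(1-\cos u)dx'=2x(1-k^2)$, both of which are checked by differentiation.

Finally, $Y$ solves both AKNS equations and is invariant under $(t,x,z)\mapsto(t/a,ax,az)$, $a>0$. Hence $zY_z=(tU-xV)Y=-\frac{i\xi}4\mathcal LY$ at the chosen point. Since $P^{\rm out}=Y\sigma_3Y^{-1}$, we obtain (c). ∎

### 2.2 Preliminaries

We return to (1.1), (1.2). In Sections 2 and 3 we take $t\le1$, so we may set $\mathcal E_{\rm in}=0$ outside $[0,1]$.

**Lemma 2.2.** *For every $\nu>0$,*

$$
|\mathcal E(t,x)-\mathcal E_{\rm in}(t)|\le2\nu\exp\Big(2\nu t+\frac x{2\nu}-\Lambda(\nu)\Big). \tag{2.2}
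$$

*Proof.* Put $J(x)=\int_0^1|\mathcal E|e^{-2\nu t}dt$. Since $|\rho|\le\int_0^t|\mathcal E|$, we have $J(x)\le L(\nu)+(2\nu)^{-1}\int_0^xJ$. Gronwall's lemma gives $|\rho|\le e^{2\nu t}J(x)\le L(\nu)e^{2\nu t+x/(2\nu)}$. Now integrate in $x$. ∎

Let $\nu_0=1+\sup|\mathcal E_{\rm in}|$. For $\operatorname{Im}z\ge\nu_0$ consider the equation

$$
r(t,z)=\frac12\int_t^1e^{2iz(\tau-t)}\big(\mathcal E_{\rm in}(\tau)+\overline{\mathcal E_{\rm in}(\tau)}\,r^2(\tau,z)\big)d\tau. \tag{2.3}
$$

Its right side is a contraction on the set $|r|\le1$, so it has a solution that is analytic in $z$. The *reflection coefficient* is $r(z)=r(0,z)$. Its linear part is $r^\flat(z)=\frac12\int_0^1\mathcal E_{\rm in}e^{2izt}dt$.

**Lemma 2.3.** *On the line $\operatorname{Im}z=\nu\ge\nu_0$,*

$$
|r|\le L(\nu),\qquad \|r\|_{L^2}^2\le CL(\nu),\qquad \|r-r^\flat\|_{L^\infty}+\|r-r^\flat\|_{L^1}\le CL(\nu)/\nu. \tag{2.4}
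$$

*Proof.* By Plancherel's theorem and Minkowski's inequality, all iterates of (2.3) satisfy $|r(t,z)|\le C/\nu$ and $\|r(t,\cdot)\|^2_{L^2}\le C/\nu$, uniformly in $t$. Insert these bounds and $|r|\le1$ into (2.3) at $t=0$, and note that $\|r^\flat\|_{L^2}^2\le CL(\nu)$. ∎

### 2.3 The basic solutions and their properties

Put $\psi=\Psi e^{izt\sigma_3}$ and

$$
w(z)=r(z)\exp\Big(-2izt+\frac{ix}2c(z)\Big),\qquad w^\flat(z)=r^\flat(z)e^{-2izt},\qquad c(z)=\int\frac{n(d\lambda)}{z-\lambda}. \tag{2.5}
$$

**Theorem 2.4.** *Fix $0<t\le1$ and $x\ge0$.*

*(a) There are bounded functions $A,B$, supported in $[0,2t]$, such that*

$$
\psi[1]=e_1+\int_0^\infty\binom{A}{\bar B}e^{izy}dy,\qquad \psi[2]=e_2+\int_0^\infty\binom{-B}{\bar A}e^{-izy}dy. \tag{2.6}
$$

*As $y\to0$, we have $B(y)=\frac14\mathcal E(t-y/2,x)+O(y)$ and $A(y)\to-Q(t,x)/8$.*

*(b) The vector $\psi[2]+w\psi[1]$ is bounded and analytic in the half-plane $\operatorname{Im}z\ge\nu_0$.*

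*Proof.* The first formula in (2.6) solves the $t$-equation if, for $0\le y\le2t$,

$$
A(t,y)=-\frac12\int_{y/2}^t\mathcal E(\tau)\overline{B(\tau,y)}\,d\tau,\qquad B(t,y)=\frac14\mathcal E\Big(t-\frac y2\Big)+\frac12\int_{t-y/2}^t\mathcal E(\tau)\overline{A(\tau,y-2t+2\tau)}\,d\tau.
$$

This Volterra system has a bounded solution, and the limits as $y\to0$ can be read from it. The second formula follows from the symmetry $\psi=\sigma_2\psi^\sharp\sigma_2$.

By (2.3),

$$
\Psi(t,0,z)\binom{r(z)}1=e^{izt}a(t,z)\binom{r(t,z)}1,\qquad a(t,z)=\exp\Big(\frac12\int_0^t\overline{\mathcal E_{\rm in}}\,r\,d\tau\Big).
$$

Also $W(0,x,z)=e^{ixc(z)\sigma_3/4}$. Applying (1.10) to the vector $(r(z),1)^T$ gives

$$
\psi[2]+w\psi[1]=e^{ixc(z)/4}a(t,z)\,W(t,x,z)\binom{r(t,z)}1.
$$

Every factor on the right is bounded, since $\|V\|\le1/(4\operatorname{Im}z)$. ∎

## 3 Formulation and analysis of the Riemann–Hilbert problem

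### 3.1 The basic problem

Let $\Gamma$ be a smooth compact arc in the upper half-plane $\mathbb C_+$, or such an arc continued by two horizontal rays of equal height. Orient $\Gamma$ and its mirror image $\bar\Gamma$ from left to right.

**Basic problem RH[$w$].** *Given a weight $w\in L^2(\Gamma)$, find a matrix $M$, analytic outside $\Gamma\cup\bar\Gamma$, such that $M-I$ is the Cauchy integral of its jump and*

$$
M_+=M_-\begin{pmatrix}1&w\\0&1\end{pmatrix}\ \text{on }\Gamma,\qquad M_+=M_-\begin{pmatrix}1&0\\w^\sharp&1\end{pmatrix}\ \text{on }\bar\Gamma.
$$

For the IBVP the weight is (2.5), the contour is unbounded and lies in $\operatorname{Im}z\ge\nu_0$, and $M=\psi$ between $\bar\Gamma$ and $\Gamma$. We use the problem in its integral form. For any weight, define

$$
G(y)=\frac1{2\pi}\int_\Gamma w(s)e^{isy}ds,\qquad (Kg)(y)=\int_0^\infty G(y+y')g(y')dy'. \tag{3.1}
$$

The operator $K$ on $L^2(0,\infty)$ is Hilbert–Schmidt. It is symmetric for the bilinear pairing $(g,h)=\int_0^\infty gh\,dy$. Seek $M$ near the real axis in the form (2.6), and use $(s-z)^{-1}=-i\int_0^\infty e^{i(s-z)y}dy$. The Cauchy representation of $M[2]$ then becomes

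$$
A+K^*B=0,\qquad B-KA=G. \tag{3.2}
$$

The operator in (3.2) is the identity plus a skew-adjoint operator, so its inverse has norm at most one. Define

$$
q[w]=\|A\|^2+\|B\|^2=\langle(I+KK^*)^{-1}G,G\rangle,\qquad p[w]=(G,A),\qquad D[w]=\ln\det(I+KK^*).
$$

The functions $A$ and $B-G$ are continuous, and their values at $y=0$ are $-q[w]$ and $p[w]$.

**Lemma 3.1.** *(a) For real $\tau$, $\frac d{d\tau}D[we^{-i\tau s}]=q[we^{-i\tau s}]$.*

*(b) If two weights satisfy $\Delta:=\|G-\tilde G\|_{L^2(0,\infty)}+\|K-\tilde K\|_{HS}\le1$, then*

$$
\big|D[w]^{1/2}-D[\tilde w]^{1/2}\big|\le\Delta,\qquad |p[w]-p[\tilde w]|\le C\Delta\,(1+q[w]).
$$

*Proof.* The factor $e^{-i\tau s}$ replaces $G$ by $G(\cdot-\tau)$. The derivative of $KK^*$ in trace norm is then the rank-one operator with kernel $G(y-\tau)\overline{G(y'-\tau)}$. This gives (a).

Since $a/(1+a)^2\le\ln(1+a)$ for $a\ge0$, the differential of $D$ satisfies

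$$
|dD|\le2\|K(I+K^*K)^{-1}\|_{HS}\|dK\|_{HS}\le2D^{1/2}\|dK\|_{HS}.
$$

This proves the first bound in (b). The two solutions of (3.2) differ in norm by at most $\Delta(1+q[w]^{1/2})$. Moreover, (3.2) and the symmetry of $K$ and $\tilde K$ give

$$
p[w]-p[\tilde w]=(G-\tilde G,A+\tilde A)+\big((K-\tilde K)A,\tilde A\big)-\big((K-\tilde K)^*B,\tilde B\big).
$$

The second bound follows. ∎

**Theorem 3.2.** *Let $w$ be given by (2.5), and let $\Gamma$ be an unbounded contour in $\operatorname{Im}z\ge\nu_0$. Then*

$$
q[w]=\frac{Q(t,x)}8,\qquad D[w]=\frac14\int_0^tQ(\tau,x)d\tau,\qquad \frac{\mathcal E-\mathcal E_{\rm in}}4=\frac1{2\pi}\int_\Gamma(w-w^\flat)ds+p[w]. \tag{3.3}
$$

*Proof.* By Cauchy's theorem we may take $\Gamma$ to be a horizontal line. The vector $\psi[2]-e_2+w\psi[1]$ is bounded and analytic above $\Gamma$ and square integrable on $\Gamma$. It therefore belongs to the Hardy space $H^2$, and its integral against $e^{izy}$ vanishes for almost every $y>0$. This says that the functions $A,B$ of Theorem 2.4 solve (3.2). The first formula follows from $A(0)=-q[w]$.

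At $t=0$ the weight belongs to $H^2$, so $K=0$. Lemma 3.1(a) with $\tau=2t$ now gives the second formula.

The weight $w^\flat$ has the kernel $G^\flat(y)=\frac14\mathcal E_{\rm in}(t-y/2)$. The difference $w-w^\flat$ is integrable, by (2.4) and because $c\in L^2(\Gamma)$. Letting $y\to0$ in $B-G^\flat=(G-G^\flat)+KA$ gives the third formula. ∎

### 3.2 The problem on a circular arc

Fix $0<\delta\le1/8$ and put $\gamma=\{e^{i\varphi}:\delta\le\varphi\le\pi-\delta\}$. With our orientation, $ds=-is\,|ds|$ on $\gamma$. In this subsection the contour is $\gamma$, all weights are analytic near $\gamma$, and constants may depend on $\delta$. We write

$$
\beta[w]=B(0)=\frac1{2\pi}\int_\gamma w\,ds+p[w].
$$

**Lemma 3.3.** *Problem RH[$w$] has a solution $M$ with at most logarithmic singularities at the endpoints. It has determinant one, is unitary on $\mathbb R$, and satisfies $|M[1]|\le1$ in $\mathbb C_+$. At infinity its first row is $(1,0)+\frac iz(-q[w],\beta[w])+O(z^{-2})$. If $w>0$ on $\gamma$, then $P=M\sigma_3M^{-1}$ satisfies*

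$$
\|P(z)-\sigma_3\|\le\frac4{\operatorname{dist}(z,\gamma\cup\bar\gamma)}. \tag{3.4}
$$

*Proof.* Solve (3.2). Define $M[1]$ in $\mathbb C_+$ by the first formula in (2.6), and put

$$
M[2](z)=e_2+\frac1{2\pi i}\int_\gamma\frac{wM[1]}{s-z}\,ds.
$$

By (3.2), the second formula in (2.6) holds in the lower half-plane. Thus $M[1]=(M_{22}^\sharp,-M_{12}^\sharp)^T$ continues to the complement of $\bar\gamma$ and has the required jump. Liouville's theorem gives $\det M=1$, and then the symmetry makes $M$ unitary on $\mathbb R$. The bound on $M[1]$ follows from the maximum principle, and the expansion at infinity from (2.6).

Now consider $\Pi(z)=\det\big(M[2](z),M[2](1/z)\big)$. Since $1/s=\bar s$ on $\gamma$, the jump of $\Pi$ on $\gamma$ is $w|M[1]|^2$. The form $\Pi\,dz/z$ is invariant under $z\mapsto1/z$, so $\gamma$ and $\bar\gamma$ contribute equally to the Cauchy formula for $\Pi(0)-\Pi(\infty)=2M_{12}(0)$. Therefore

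$$
\frac1{2\pi}\int_\gamma w\,|M[1]|^2|ds|=-M_{12}(0).
$$

The right side has modulus at most one. The jump of $P$ on $\gamma$ has norm $2w|M[1]|^2$, and the jump on $\bar\gamma$ is symmetric to it. The Cauchy formula for $P$ gives (3.4). ∎

The bound (3.4) does not depend on the size of $w$, which will be exponentially large.

Positivity also has an operator form. Identify $g\in L^2(0,\infty)$ with $\hat g(z)=\int_0^\infty ge^{izy}dy\in H^2(\mathbb C_+)$, and define $T_w$ by

$$
\langle T_wg,h\rangle=\frac1{2\pi}\int_\gamma w\,\hat g\,\overline{\hat h}\,|ds|. \tag{3.5}
$$

The map $\mathcal J\colon\hat h(z)\mapsto(i/z)\overline{\hat h(1/\bar z)}$ is antiunitary on $H^2$, and $(Kg,\mathcal Jh)=\langle T_wg,h\rangle$. Hence $K$ and $T_w$ have the same singular values $s_j$, and

$$
D[w]=\sum_j\ln\big(1+s_j^2(T_w)\big).
$$

In particular, $D[\bar w]=D[w]$.

We use the small-norm theorem in the following form [5, Chapter 7]. Suppose that $\mathcal R-I$ is the Cauchy integral of an $L^2$ density on a fixed compact piecewise smooth contour. If the jump matrix of $\mathcal R$ is uniformly $I+O(\eta)$ with $\eta$ small, then $\mathcal R=I+O(\eta)$ at any fixed positive distance from the contour. The coefficient of $1/z$ at infinity is then also $O(\eta)$.

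Let $M_0$ solve RH[$w_0$], with $w_0$ from (2.1). Put $P_0=M_0\sigma_3M_0^{-1}$ and

$$
\mathcal D(\sigma)=\frac12\int_0^\sigma v\big(1-\kappa^2(v)\big)dv.
$$

**Lemma 3.4.** *There is an absolute constant $\varrho$ such that, as $\varepsilon\to0$, uniformly for $0<\xi\le\ell/(2\delta)$,*

$$
N^{\rm out}M_0^{-1}=I+O(\sqrt\varepsilon),\qquad |z|\ge2\varrho. \tag{3.6}
$$

*In the same range, $\beta[w_0]=u'/2+o(1)$ and $D[w_0]=\ell^2\big(\mathcal D(\xi/\ell)+o(1)\big)$.*

*Proof.* We have $|M_0[2]|=1$ on $\mathbb R$, and the Cauchy formula gives $|M_0[2]|\le e^{\xi+1}$ on $|z|=2$. In the domain $\{z\in\mathbb C_+:|z|>2\}$, the harmonic measure of the semicircle is at most $C\operatorname{Im}z/|z|^2$ for $|z|\ge3$. By the two-constants theorem we can fix $\varrho\ge3$ so that

$$
|M_0[2](z)|^2\le Ce^{\xi\operatorname{Im}z/2},\qquad |z|=\varrho,\ \operatorname{Im}z\ge0. \tag{3.7}
$$

Continue $\gamma$ horizontally to the circle $|z|=\varrho$. The resulting curve and its mirror image cut the disc into three parts. Define $N$ in the upper, middle and lower part, respectively, as

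$$
N^{\rm in}\begin{pmatrix}1&w_0\\0&1\end{pmatrix},\qquad N^{\rm in},\qquad N^{\rm in}\begin{pmatrix}1&0\\-w_0^\sharp&1\end{pmatrix},
$$

and put $N=N^{\rm out}$ outside the disc. Then $\mathcal R=NM_0^{-1}$ has no jump on $\gamma\cup\bar\gamma$. By symmetry it suffices to estimate its other jumps for $\operatorname{Im}z\ge0$.

By Lemma 2.1(a) and $w_0w_0^\sharp=\varepsilon^2$, the jump matrices of $N$ there differ from $I$ by terms of three kinds.

- Diagonal terms $O(\varepsilon^2)$ occur on the circle. By (3.4), they remain $O(\varepsilon^2)$ after conjugation by $M_0$.
- A $(2,1)$ entry of modulus at most $|w_0^\sharp|\le\varepsilon e^{-\xi\operatorname{Im}z/2}$ occurs on the circle. Conjugation multiplies its norm by $|M_0[2]|^2$, which gives $O(\varepsilon)$ by (3.7).
- A $(1,2)$ entry of modulus at most $|w_0|$ occurs only where $\operatorname{Im}z\le\sin\delta$ and $|z|\ge1$. There $|w_0|\le\varepsilon e^{\delta\xi}\le\sqrt\varepsilon$, and conjugation multiplies its norm by $|M_0[1]|^2\le1$.

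The small-norm theorem proves (3.6). Comparing the coefficients of $1/z$ gives $\beta[w_0]=u'/2+o(1)$ and $q[w_0]=\xi(1-k^2)/2+o(1)$.

Since $D[\bar w]=D[w]$, the derivative of $D$ at the real weight $w_0$ vanishes in purely imaginary directions. On $\gamma$ we have $\partial_\xi w_0=\operatorname{Re}(-isw_0)$. Hence $\partial_\xi D[w_0]=q[w_0]$ by Lemma 3.1(a). Integrate from $\xi=0$, where $D[w_0]=O(\varepsilon^2)$, and apply Lemma A.1. ∎

The next two lemmas concern sequences along which $\ell\to\infty$ and $\xi/\ell\to\sigma\in(0,1/(2\delta))$. The function $f$ depends on the term of the sequence, and is eventually analytic near any given compact subset of $\mathbb C_+$.

**Lemma 3.5.** *Suppose that $|f|\le e^{o(\ell)}$ locally uniformly in $\mathbb C_+$, and that $|f(z_*)|\ge e^{-o(\ell)}$ at some points $z_*\to i$. Then $D[w_0f]=\ell^2(\mathcal D(\sigma)+o(1))$.*

*Proof.* By (3.5), $T_{w_0f}=S^*fS$ with $S^*S=T_{w_0}$, where $S$ is a weighted restriction to $\gamma$. Put $b_0=\max(1,\sup_\gamma|f|)=e^{o(\ell)}$. Horn's inequality [11, Chapter II] gives, for every $j$,

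$$
s_1(T_{w_0f})\cdots s_j(T_{w_0f})\le s_1(b_0T_{w_0})\cdots s_j(b_0T_{w_0}).
$$

The function $v\mapsto\ln(1+e^{2v})$ is increasing and convex, so these inequalities imply $D[w_0f]\le D[b_0w_0]$. The factor $b_0$ changes $\ell$ by $o(\ell)$. Lemma 3.4 therefore gives the upper bound.

For the lower bound use the variable $\zeta=(z-i)/(z+i)$. Fix $r_0<r_1<r_2<r_3<1$ with $\gamma\subset\{|\zeta|\le r_0\}$. By Jensen's formula, $f$ has $d=o(\ell)$ zeros in $|\zeta|\le r_2$. Let $b$ be their Blaschke product, and put $g=f/b$. On $|\zeta|=r_3$ we have $|b|\ge e^{-Cd}$, so $|g|\le e^{o(\ell)}$ inside this circle. Since $|g(z_*)|\ge e^{-o(\ell)}$, Harnack's inequality gives $|1/g|\le e^{o(\ell)}$ for $|\zeta|\le r_1$.

By Cauchy's estimates, $1/g$ has a Taylor polynomial $h(\zeta)$ of degree $o(\ell)$ such that

$$
|gh-1|\le\tfrac12\ \text{on }\gamma,\qquad \sup_{|\zeta|\le1}|h|\le b_1,\qquad 1\le b_1=e^{o(\ell)}.
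$$

The inner function $\tilde b(z)=\overline{b(1/\bar z)}$ equals $\bar b$ on $\gamma$. Hence $\operatorname{Re}(fh\tilde b)\ge|b|^2/2$ on $\gamma$. We obtain

$$
b_1s_j(T_{w_0f})\ \ge\ s_j(T_{w_0fh\tilde b})\ \ge\ \tfrac12s_j(T_{w_0|b|^2})\ \ge\ \tfrac12s_{j+d}(T_{w_0}).
$$

The first inequality holds because $h\tilde b$ is a multiplier of $H^2$ of norm at most $b_1$. The second follows from the min–max principle, applied to the real part of the quadratic form. The third holds because multiplication by $b$ is an isometry of $H^2$ whose range has codimension $d$.

Finally, $\|T_{w_0}\|\le e^{C\ell}$. Thus $D[w_0f]\ge D[w_0/(2b_1)]-Cd\ell$, and Lemma 3.4 gives the lower bound. ∎

**Lemma 3.6.** *If $f\to(-iz)^{-m}$ locally uniformly in $\mathbb C_+$, with $m$ real, then $\beta[w_0f]=u'(\xi)/2+o(1)$.*

*Proof.* It suffices to prove this along a subsequence of any given subsequence. Let $\Omega$ be the complement of $\gamma\cup\bar\gamma$ in the Riemann sphere. By (3.4) we may assume that $P_0\to P_\infty$ locally uniformly in $\Omega$. We may also assume that $u(\xi)$ and $u'(\xi)$ converge, so that $\mathcal L\to\mathcal L_\infty$. By Lemma A.1, $k\to k_\infty=\kappa(\sigma)>0$.

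By (3.6), $P^{\rm out}\to P_\infty$ for $|z|\ge2\varrho$. Divide the equation of Lemma 2.1(c) by $\xi$ and pass to the limit. This gives $[\mathcal L_\infty,P_\infty]=0$ for large $z$, and hence throughout the connected domain $\Omega\setminus\{0,\infty\}$. Both matrices are traceless and $P_\infty^2=I$. Therefore

$$
\mathcal L_\infty=\varpi P_\infty,\qquad \varpi^2=(z-1/z)^2+4k_\infty^2,\qquad \varpi(z)\sim z\ \text{ as }z\to\infty,
$$

where $\varpi$ is a scalar function analytic in $\Omega\setminus\{0,\infty\}$. The zeros of $\varpi^2$ are simple if $k_\infty<1$, and are $\pm i$ if $k_\infty=1$. In both cases they lie on $\gamma\cup\bar\gamma$. The function $\varpi$ is odd. It is positive on $(0,\infty)$, so $\varpi(1/z)=\varpi(z)$.

Let $\mathcal C$ consist of a smooth loop around $\gamma$ in $\mathbb C_+$ and its mirror image, both oriented counterclockwise. Put $h=\frac12\ln f$ inside the upper loop and $h=-\frac12(\ln f)^\sharp$ inside the lower one. The logarithm can be chosen so that $h\to h_\infty$, where

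$$
h_\infty(z)=\mp\frac m2\ln(\mp iz)\quad\text{for }\pm\operatorname{Im}z>0.
$$

Note that $h_\infty(-z)=-h_\infty(z)$ and $h_\infty(1/z)=h_\infty(z)$.

Let $M$ solve RH[$w_0f$]. Define $X=MM_0^{-1}$ outside the loops and $X=Me^{h\sigma_3}M_0^{-1}$ inside them. The matrices $M$ and $M_0e^{-h\sigma_3}$ have the same jumps on the arcs. Hence $X$ is analytic across the arcs, and its singularities at their endpoints are removable. Its only jump is $X_+=X_-e^{hP_0}$ on $\mathcal C$.

The limiting jump $e^{h_\infty P_\infty}$ is realized by

$$
X_\infty=\exp\big(g(z)\,z\mathcal L_\infty(z)\big),\qquad g(z)=\frac1{2\pi i}\oint_{\mathcal C}\frac{h_\infty(s)}{s\varpi(s)}\frac{ds}{s-z}.
$$

The substitutions $s\mapsto1/s$ and $s\mapsto-s$, followed by deformation of the loops, give respectively

$$
\oint_{\mathcal C}\frac{h_\infty}{s\varpi}\,ds=0,\qquad \oint_{\mathcal C}\frac{h_\infty}{\varpi}\,ds=0.
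$$

Hence $g=O(z^{-3})$. The matrix $z\mathcal L_\infty$ is a polynomial with leading term $z^2\sigma_3$. Thus $X_\infty$ is bounded, has determinant one, and equals $I+{\rm const}\cdot\sigma_3/z+O(z^{-2})$ at infinity.

The jump matrix of $XX_\infty^{-1}$ tends to $I$ uniformly on $\mathcal C$. By the small-norm theorem, the coefficient of $1/z$ in $X_{12}$ tends to zero. Since $M=XM_0$ near infinity, $\beta[w_0f]=\beta[w_0]+o(1)$. Now apply Lemma 3.4. ∎

## 4 Long-distance asymptotics of the solution of the IBVP

We first reduce the IBVP to the problem on the arc. Let $x\to\infty$ and $0<t\le1$, so that $R\to\infty$. Note that $x=\xi R$ and $t=\xi/(4R)$. Put $\hat w(z)=w(Rz)$ and $\hat w^\flat(z)=w^\flat(Rz)$. This scaling preserves $D$, and it divides $q$, $p$ and the contour integral in (3.3) by $R$.

In the scaled variable we take for $\Gamma$ the arc $\gamma$ together with the two horizontal rays issuing from its endpoints. This is allowed as soon as $R\sin\delta\ge\nu_0$. In each half-plane $\operatorname{Im}z\ge{\rm const}>0$,

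$$
Rc(Rz)=\frac1z+O(\omega(R)),\qquad \omega(R)=\int\min\Big(1,\frac{|\lambda|}R\Big)n(d\lambda)\to0.
$$

Consequently, for any $\varepsilon>0$,

$$
\hat w(z)=w_0(z)\,\varepsilon^{-1}r(Rz)\,e^{O(\xi\omega(R))}. \tag{4.1}
$$

For large $R$ this gives $|\hat w(z)|\le|r(Rz)|e^{2\delta\xi}$ on the rays. By Plancherel's theorem, the rays contribute to $G(y)$ a term $e^{-y\sin\delta}$ times a function of $L^2$ norm at most $C\|\hat w\|_{L^2({\rm rays})}$. By (2.4), deleting the rays is therefore a perturbation as in Lemma 3.1(b), with

$$
\Delta\le C\Delta_0,\qquad \Delta_0=e^{2\delta\xi}L(R\sin\delta)^{1/2}. \tag{4.2}
$$

Whenever $\xi/\ell\to\sigma$ below, we choose $\delta=1/(8\sigma+8)$. Then $2\delta\xi\le\ell/4$ eventually.

**Theorem 4.1.** *For every line shape $n$, every input $\mathcal E_{\rm in}$ and every $t>0$,*

$$
\lim_{x\to\infty}\frac{Q(t,x)}{4x}=1,\qquad \lim_{x\to\infty}\frac1x\int_0^x\langle\mathcal N\rangle(t,x')\,dx'=-1.
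$$

*Proof.* By (1.3) and the monotonicity of $Q$ in $t$, it suffices to prove that $Q\ge4x-o(x)$ for $t\le1$.

The function $r(z)e^{-iaz}$ is unbounded in $\operatorname{Im}z\ge\nu_0$ for every $a>0$. Otherwise the weight (2.5) at $x=0$ would belong to $H^2$ for small $t>0$. Then $G=0$ on $(0,\infty)$, and (3.3) would give $Q(t,0)=0$, contrary to our assumption on the input.

If $g\not\equiv0$ is bounded and analytic in $\mathbb C_+$, then $R^{-1}\ln|g(Rz)|\to-a\operatorname{Im}z$ in $L^1_{\rm loc}$, where $a$ is the largest number for which $ge^{-iaz}$ is bounded [13, Section 16.1]. For $g=r(\cdot+i\nu_0)$ we have just seen that $a=0$. Hence there are points $z_*\to i$ with $\ln|r(Rz_*)|=o(R)$. For fixed $t$ this is $o(\xi)$.

Fix $\sigma>0$, and put $\ell=\xi/\sigma$ and $\varepsilon=e^{-\ell}$. By (4.1), $\varepsilon\hat w=w_0f$, where $f$ satisfies the assumptions of Lemma 3.5. For the weight $\varepsilon\hat w$, the perturbation caused by the rays is $O(\varepsilon\Delta_0)=o(1)$. Using (3.3) and Lemmas 3.1(b) and 3.5, we get

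$$
\frac t4Q(t,x)\ge D[\hat w]\ge D[\varepsilon\hat w]=\frac{4xt}{\sigma^2}\big(\mathcal D(\sigma)+o(1)\big).
$$

Since $\mathcal D(\sigma)/\sigma^2\to1/4$ as $\sigma\to\infty$, the theorem follows. ∎

Recall that an increasing function $\Lambda$ is *slowly varying* if $\Lambda(2\nu)/\Lambda(\nu)\to1$ as $\nu\to\infty$. Then $\Lambda(a\nu)\sim\Lambda(\nu)$, locally uniformly in $a>0$.

**Theorem 4.2.** *Let $n$ be arbitrary and let $t_0>0$. Suppose that $\operatorname{Re}(e^{-i\chi}\mathcal E_{\rm in})\ge c_0|\mathcal E_{\rm in}|$ near $t=0$, for some $\chi\in\mathbb R$ and $c_0>0$. Then (1.7) holds as $x\to\infty$, uniformly for $0<t\le t_0$, if and only if $\Lambda$ is slowly varying.*

*Proof.* *Sufficiency.* For large $x$, the ratio $\xi/\Lambda(R)$ increases continuously with $t\in(0,t_0]$. It starts from zero, and its value at $t_0$ tends to infinity with $x$. Let $t_x$ be the time at which it equals one, and put $\Lambda_x=2\sqrt{xt_x}$. Then $t_x\to0$ and $\Lambda_x\to\infty$.

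Fix $\sigma>0$, and take $t=\sigma^2t_x$ and $\varepsilon=L(R)$. Slow variation gives $\ell=\Lambda(R)\sim\Lambda_x$, so $\xi/\ell\to\sigma$. Write (4.1) as $\hat w=w_0f$. By (2.4), locally uniformly in $\mathbb C_+$,

$$
\ln|f(z)|\le\Lambda(R)-\Lambda(R\operatorname{Im}z)+o(\ell)=o(\ell).
$$

The sector condition and $L(R)=e^{-o(R)}$ give $|r^\flat(iR)|\ge(c_0/2-o(1))L(R)$. Hence $|f(i)|\ge e^{-o(\ell)}$, again by (2.4). Moreover, $\Delta_0\le e^{-\ell/4+o(\ell)}$. Lemmas 3.1(b) and 3.5, together with (3.3), yield

$$
\frac14\int_0^{\sigma^2t_x}Q(\tau,x)d\tau=4xt_x\big(\mathcal D(\sigma)+o(1)\big).
$$

After division by $4xt_x$, the left side is a convex function of $\sigma^2$, and its limit is continuously differentiable. The derivatives therefore converge:

$$
\frac{Q(\sigma^2t_x,x)}{4x}\to1-\kappa^2(\sigma).
$$

The function $1-\kappa^2(\xi/\Lambda(R))$ has the same limit at $t=\sigma^2t_x$. Both functions are nondecreasing in $t$ and take values in $[0,1+o(1)]$. Their common limit rises continuously from $0$ to $1$. Their difference thus tends to zero uniformly on $(0,t_0]$.

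*Necessity.* If $\Lambda$ is not slowly varying, then $\Lambda(2R)\ge(1+a)\Lambda(R)$ for some $a\in(0,1)$ along a sequence $R\to\infty$. Put $\nu=(1+a)R$. Concavity gives $\Lambda(\nu)\ge(1+a^2)\Lambda(R)$. Choose

$$
\sigma=\frac{1+a^2}{1+a^2/2}>1,\qquad \xi=\sigma\Lambda(R),\qquad x=\xi R\to\infty,\qquad t=\frac\xi{4R}\to0.
$$

Then $2\nu t+x/(2\nu)\le\xi(1+a^2/2)\le\Lambda(\nu)$. By (2.2),

$$
|\mathcal E(\tau,x)-\mathcal E_{\rm in}(\tau)|\le2\nu e^{-2\nu(t-\tau)},\qquad \tau\le t.
$$

Hence $Q(t,x)=O(R)=o(x)$. This contradicts (1.7), because $\kappa(\sigma)<1$. ∎

For example, (1.7) holds for the flat leading edges $\exp(-|\ln t|^b)$, $b>1$, for which $\Lambda\sim(\ln\nu)^b$. It fails for $\exp(-t^{-b})$, $b>0$, for which $\Lambda\sim C\nu^{b/(1+b)}$. We do not determine the shape of the pulse in the latter case.

**Theorem 4.3.** *Assume that $\int\ln(1+|\lambda|)\,n(d\lambda)<\infty$. Assume also that, for some $\chi\in\mathbb R$ and $m\ge1$, as $t\to0$,*

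$$
\mathcal E_{\rm in}(t)=(e^{i\chi}+o(1))|\mathcal E_{\rm in}(t)|,\qquad \frac{\int_0^{at}|\mathcal E_{\rm in}|}{\int_0^t|\mathcal E_{\rm in}|}\to a^m\quad\text{for all }a>0.
$$

*Fix $t_0>0$ and $S>1$. Then, as $x\to\infty$,*

$$
\mathcal E(t,x)=e^{i\chi}\sqrt{x/t}\,\big[u'(\xi;L(R))+o(1)\big], \tag{4.3}
$$

*uniformly in those $t\in(0,t_0]$ for which $\xi\le S\Lambda(R)$. Moreover,*

$$
\frac{\|\mathcal E(\cdot,x)-e^{i\chi}\mathcal E_M(\cdot,x)\|_{L^2(0,t_0)}}{\|\mathcal E(\cdot,x)\|_{L^2(0,t_0)}}\to0. \tag{4.4}
$$

*Proof.* Multiplying $\mathcal E$ and $\rho$ by $e^{-i\chi}$, we may assume that $\chi=0$. In the region $\xi\le S\Lambda(R)$ we have $t\le S\Lambda(R)/(4R)\to0$, so the results of Sections 2 and 3 apply.

Karamata's theorem on Laplace transforms [4, Section 1.7] gives $L(a\nu)/L(\nu)\to a^{-m}$. Hence $\Lambda(\nu)\sim m\ln\nu$, and Theorem 4.2 applies. By (2.4), the functions $2r(Rz)/L(R)$ are locally bounded in $\mathbb C_+$ and tend to $a^{-m}$ at $z=ia$. Vitali's theorem gives

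$$
2r(Rz)/L(R)\to(-iz)^{-m}\quad\text{locally uniformly in }\mathbb C_+. \tag{4.5}
$$

Since $\min(1,|\lambda|/R)\ln R\le C\ln(2+|\lambda|)$, dominated convergence also gives $\omega(R)\ln R\to0$.

*First let $\xi\le\Lambda(R)/2$.* Estimate (2.2) with $\nu=R$, and Lemma A.1, give

$$
|\mathcal E-\mathcal E_{\rm in}|+|\mathcal E_M|\le4Re^{\xi-\Lambda(R)}\le4RL(R)^{1/2}\le CR^{1/2}. \tag{4.6}
$$

Since $\sqrt{x/t}=2R$, this proves (4.3) in that range.

*Now let $\xi/\Lambda(R)\to\sigma\in[1/2,S]$ along a sequence.* Take $u_0=L(R)$ in (2.1), so that $\varepsilon\sim L(R)/2$. By (4.1) and (4.5), $\hat w=w_0f$ with $f\to(-iz)^{-m}$. Lemma 3.6 gives $\beta[\hat w|_\gamma]=u'/2+o(1)$. By (3.3),

$$
\frac{\mathcal E-\mathcal E_{\rm in}}{4R}-\beta[\hat w|_\gamma]=\frac1{2\pi}\int_{\rm rays}(\hat w-\hat w^\flat)ds-\frac1{2\pi}\int_\gamma\hat w^\flat ds+p[\hat w]-p[\hat w|_\gamma]. \tag{4.7}
$$

We claim that the right side is $O(\xi\Delta_0)$. On the rays,

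$$
\hat w-\hat w^\flat=e^{-i\xi z/2}\Big[(r-r^\flat)(Rz)+r(Rz)\big(e^{i\xi Rc(Rz)/2}-1\big)\Big].
$$

By Minkowski's inequality, $Rc(R\,\cdot)$ is bounded in $L^2$ on the rays. The claim for the first integral now follows from (2.4), the Cauchy–Schwarz inequality, and $|e^v-1|\le|v|\max(1,|e^v|)$. In the second integral we replace $\gamma$ by its chord, on which $|\hat w^\flat|\le e^{\delta\xi}L(R\sin\delta)$. For the last difference we use Lemma 3.1(b) with $q[\hat w]=Q/(8R)\le C\xi$, which follows from (1.3).

Since $\Delta_0\le Ce^{-\ell/4}$, the right side of (4.7) tends to zero. Every sequence in the range $1/2\le\xi/\Lambda(R)\le S$ has a subsequence of the kind considered. This proves (4.3).

*It remains to prove (4.4).* By Theorem 4.1 we must show that $\int_0^{t_0}|\mathcal E-\mathcal E_M|^2dt=o(x)$. Let $t_1<t_2$ be the times at which $\xi/\Lambda(R)$ equals $1/2$ and $S$.

On $(0,t_1)$, estimate (4.6) bounds the integral by $C\int_0^1R\,dt=O(\sqrt x)$.

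Since $\Lambda(R)$ decreases with $t$, we have $t_2/t_1\le4S^2$. By (4.3), the integral over $(t_1,t_2)$ is $o(x)\ln(t_2/t_1)=o(x)$.

On $(t_2,t_0)$, Theorem 4.2 and (1.3) give $\int|\mathcal E|^2dt\le4x\kappa^2(S)+o(x)$. On the same interval $\xi/\Lambda(R)\ge S(t/t_2)^{1/2}$. Lemma A.1 and $|u'|\le2k$ therefore give

$$
\int_{t_2}^{t_0}|\mathcal E_M|^2dt\le\frac{Cx}{\sqrt S}\int_{t_2}^\infty\Big(\frac{t_2}t\Big)^{1/4}\frac{dt}t\le\frac{Cx}{\sqrt S},
$$

with $C$ independent of $S$. Let $x\to\infty$ and then $S\to\infty$. ∎

**Corollary 4.4.** *Let $\mathcal E_{\rm in}(t)\sim ct^{m-1}$ as $t\to0$, where $c\ne0$ and $m\ge1$. Then, for every line shape and every $\sigma>0$,*

$$
\lim_{x\to\infty}\frac1{4x}\,Q\Big(\frac{\sigma^2m^2\ln^2x}{4x},\,x\Big)=1-\kappa^2(\sigma).
$$

*If $n$ has a logarithmic moment, then (4.3) and (4.4) hold with $\chi=\arg c$.*

*Proof.* At the indicated time, $\xi=\sigma m\ln x$ and $\Lambda(R)\sim m\ln(x/\xi)\sim m\ln x$. Apply Theorems 4.2 and 4.3. ∎

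## Appendix A. Analysis of the self-similar solution

The next lemma expresses the classical adiabatic invariance of $\xi\mathcal A(k)$. We give a proof because the motion starts close to the separatrix.

**Lemma A.1.** *We have $|u'(\xi)|\le u_0e^\xi$. As $u_0\to0$, the difference $k^2(\xi)-\kappa^2(\xi/\ell)$ tends to zero uniformly in $\xi\ge0$. For all small $u_0$, we have $k^2(\xi)\le C(\ell/\xi)^{1/2}$ with an absolute constant $C$.*

*Proof.* Put $v=\sin(u/2)$ and $\alpha=1-k^2=v^2-u'^2/4$. Then $\alpha(0)>0$ and $\alpha'=u'^2/(2\xi)$. It follows that

$$
0<u<2\pi,\qquad v\ge\sqrt\alpha,\qquad |u'|\le2v,\qquad |v'|\le1.
$$

The integral equation

$$
u(\xi)=u_0+\int_0^\xi s\ln(\xi/s)\sin u(s)\,ds \tag{A.1}
$$

gives $u\le u_0I_0(\xi)$ and $|u'|\le u_0I_1(\xi)$, where $I_0,I_1$ are the modified Bessel functions. Both bounds are at most $u_0e^\xi$.

*Averaging.* The functions $\sigma\mapsto k^2(\ell\sigma)$ tend to $1$ for $\sigma<1$ and are uniformly Lipschitz for $\sigma\ge1/2$. Let $k_\infty^2$ be a subsequential limit, and let $[0,\sigma_*]$ be the set on which it equals one. Here $1\le\sigma_*\le\infty$.

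Suppose that $\sigma>\sigma_*$. On $\xi$-intervals of fixed length near $\ell\sigma$, the function $u$ is $C^1$-close to a solution of $u''=\sin u$ whose value of $k$ is close to $k_\infty(\sigma)<1$. Such a solution has period $4\mathbf K(k)$, where $\mathbf K$ is the complete elliptic integral of the first kind. Its mean value of $u'^2$ is $4\mathcal A(k)/\mathbf K(k)$. Summing over these intervals gives

$$
\frac{dk_\infty^2}{d\sigma}=-\frac{2\mathcal A(k_\infty)}{\sigma\mathbf K(k_\infty)}.
$$

Since $d\mathcal A/d(k^2)=\mathbf K/2$ and $\mathcal A(1)=1$, we obtain $\sigma\mathcal A(k_\infty)=\sigma_*$ for $\sigma>\sigma_*$.

*Departure from the separatrix.* We show that $\sigma_*=1$. Fix a small $\eta\in(0,1/32)$. As long as $u\le\eta$, equation (A.1) gives $u\ge u_0I_0((1-\eta)\xi)$. Hence $u$ reaches $\eta$ at some $\xi_1\in[\ell/2,(1+2\eta)\ell]$. On the following interval of length $\eta/6$ we have $v\ge\eta/6$. From $u'^2=4(v^2-\alpha)$ we conclude that $\alpha(\xi_1+1)\ge c_\eta/\ell$.

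Now consider $\xi\in[\xi_1+1,2\ell]$, as long as $\alpha\le\eta$. On an interval where $v<1/2$, the function $\phi=\min(u,2\pi-u)$ satisfies $\phi''\ge\phi/4$ and $2\sqrt\alpha\le\phi\le\pi/3$. Comparison with a hyperbolic cosine bounds the length of this interval by $C\ln(1/\alpha)$, with $\alpha$ taken at its left end.

Once $v\ge1/2$, we have $v\ge1/4$ and $u'^2\ge1/8$ on the next interval of length $1/4$. There $\alpha$ increases by at least $c/\ell$, with an absolute constant $c>0$. The first increase occurs within a time $O(\ln\ell)$. After $j$ increases, the next occurs within a time $C\ln(\ell/(cj))$. Summing over $j\le\eta\ell/c$, we see that $\alpha$ reaches $\eta$ before

$$
\xi=\ell\big(1+2\eta+C\eta\ln(1/\eta)+o(1)\big).
$$

Letting $\eta\to0$ gives $\sigma_*=1$, and hence $k_\infty=\kappa$. The convergence is uniform because $k$ is monotone and $\kappa$ decreases continuously to zero.

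*Decay.* It follows that $k\le1/2$ for $\xi\ge C_1\ell$, with an absolute constant $C_1$. Put $\vartheta=(u-\pi)/2$ in this range. Then $|\vartheta|\le\pi/6$ and $k^2=\sin^2\vartheta+\vartheta'^2$. The function $H=k^2+\vartheta\vartheta'/\xi$ equals $k^2(1+O(1/\xi))$. For large $\ell$ it satisfies

$$
H'=-\frac{\vartheta'^2+\vartheta\sin\vartheta\cos\vartheta}\xi-\frac{2\vartheta\vartheta'}{\xi^2}\le-\frac H{2\xi}.
$$

Integration from $C_1\ell$ gives the last assertion. For $\xi\le C_1\ell$ it follows from $k\le1$. ∎
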